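# A short proof of exponential decay for Friedrichs Hamiltonians with discrete spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al-Qaiwani and Petrat proved that a state weakly coupled to a dense discrete bath decays approximately exponentially, at the rate given by Fermi's golden rule. Their error bound grows exponentially in time. We give a short, self-contained proof of the stronger bound $C(\mu^{2\gamma}+\delta t)$, where $\mu$ is the coupling constant and $\delta$ is the Lévy distance from the spectral measure of the bath to its continuum limit. The proof replaces the perturbative analysis of the resonance by an elementary one-sided inequality, valid at all energies and all couplings.

## 1. Introduction

### Setting

Let $K$ be a self-adjoint operator on a Hilbert space $\mathcal K$, and let $g\in\mathcal K$ be a unit vector with spectral measure $\nu$. For $E_0\in\mathbb R$ and $\mu\ge0$, the Friedrichs Hamiltonian on $\mathbb C\oplus\mathcal K$ is

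$$H(c,\psi)=\bigl(E_0c+\mu\langle g,\psi\rangle,\ K\psi+\mu cg\bigr),\qquad D(H)=\mathbb C\oplus D(K).$$

The excited state is $\chi=(1,0)$. We compare $\nu$ with a fixed probability measure $\nu_\infty$ satisfying the following assumption.

**(A)** On a neighbourhood of $E_0$, the measure $\nu_\infty$ has a density $\rho$ that is Hölder continuous of degree $\alpha\in(0,1]$, and $\rho(E_0)>0$.

Let $F$ and $F_\infty$ be the distribution functions of $\nu$ and $\nu_\infty$. The Lévy distance between the two measures is

$$\delta=\inf\{\varepsilon>0:\ F_\infty(\lambda-\varepsilon)-\varepsilon\le F(\lambda)\le F_\infty(\lambda+\varepsilon)+\varepsilon\ \text{ for all }\lambda\}.$$

Define the energy shift, the decay rate and the error in the exponential law by

$$\Delta=\mathrm{p.v.}\!\int\frac{\nu_\infty(d\lambda)}{\lambda-E_0},\qquad \Gamma=\pi\rho(E_0),$$

$$R(t)=\langle\chi,e^{-itH}\chi\rangle-e^{-i(E_0-\mu^2\Delta)t}e^{-\mu^2\Gamma t}.$$

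### Previous results

For an eigenvalue embedded in continuous spectrum, exponential decay laws without analyticity assumptions were proved by King [8], Jensen and Nenciu [7], Cattaneo, Graf and Hunziker [3], and Bourget, Cortés, del Río and Fernández [2], among others. For $\nu=\nu_\infty$, the uniform bound $O(\mu^{2\gamma})$ with $\gamma<\alpha$ is known from [7]; see also Remark 1 after Theorem 1.1 in [1].

For discrete baths, the best result we know of, and its only previous proof, are due to Al-Qaiwani and Petrat.

**Theorem A** ([1, Theorem 1.1]). *Let $(K_L,g_L)_{L\in\mathbb N}$ be baths whose spectral measures $\nu_L$ converge weakly to a measure $\nu_\infty$ satisfying (A). Let $\delta_L$ and $R_L$ be the corresponding Lévy distances and errors. For each $\gamma\in(0,\alpha)$ there is a constant $C$ such that, for all $L$, all $\mu>0$ and all $t\ge0$,*

$$|R_L(t)|\le C\Bigl(\mu^{2\gamma}+\bigl(\delta_L/\mu^2\bigr)^\alpha\Bigr)\exp\bigl(\delta_Lt/\mu^{2\gamma}\bigr).$$

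For $\mu=0$ the error vanishes identically.

### What is new

**Theorem 1.** *Assume (A), and let $0<\gamma\le\alpha$ with $\gamma<1$. There is a constant $C$, depending only on $\nu_\infty$, $E_0$ and $\gamma$, such that for every bath $(K,g)$, all $\mu\ge0$ and all $t\ge0$,*

$$|R(t)|\le C\,(\mu^{2\gamma}+\delta t).$$

Theorem A follows at once, because $1+s\le e^s$ gives

$$\mu^{2\gamma}+\delta_Lt\le\mu^{2\gamma}\exp\bigl(\delta_Lt/\mu^{2\gamma}\bigr).$$

Thus the term $(\delta_L/\mu^2)^\alpha$ is unnecessary, the error grows at most linearly in time, and the endpoint $\gamma=\alpha$ is allowed when $\alpha<1$.

Our main contribution is the simpler proof. As in [1], we smooth the spectral measure of $\chi$ and compare it with a Cauchy distribution. The two densities have the form

$$f=\frac{\operatorname{Im}u}{\pi|u|^2},\qquad p=\frac{\operatorname{Im}v}{\pi|v|^2},$$

where $v$ is explicit and $u$ is not.

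The proof in [1] bounds $|1/u-1/v|$, so it must keep $u$ away from zero. To do this it reduces to a regime in which three parameters are small, and proves $|u|\ge|v|/2$ on an energy window that shrinks with $\mu$. It then estimates the tails of both densities and balances the window against the smoothing scale.

All of these steps can be dropped. Since $f$ and $p$ both have mass one, only a *lower* bound on $f$ is needed. This calls for an *upper* bound on $|u|$, which is just the triangle inequality. The smoothing scale is then unrestricted, and choosing it to be $1/t$ gives the linear growth. We also replace the two self-energy lemmas of [1, Section 2] by one short lemma. It estimates a derivative, and so needs no separate treatment of real and imaginary parts.

### Credit

The Cauchy smoothing, the $L^1$ comparison, and the integration by parts that brings in the Lévy distance are taken from [1]. Conservation of mass is used there to control tails, following [7]; that device goes back to Hunziker [6]. We use it in the form of Scheffé's identity [9].

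Inequality (5) below is an elementary variant of Harnack's inequality for the positive harmonic function $\operatorname{Im}u/|u|^2$. Estimate (2) is a case of the Plemelj–Privalov theorem, which we prove by the derivative argument of Hardy and Littlewood [5]; see also [4, Chapter 5].

None of these results is assumed. The proof uses only the spectral theorem, the Fourier transform of the Cauchy density, and calculus.

## 2. The self-energy

Subtracting $E_0$ from all energies changes neither $|R(t)|$ nor $\delta$, so we assume $E_0=0$. Fix $r>0$ such that (A) holds on $I=[-3r,3r]$. Then $\rho$ is bounded and $\gamma$-Hölder on $I$. The letter $C$ denotes constants that depend only on $\nu_\infty$ and $\gamma$.

For $z=x+iy$ with $y>0$, put

$$\Sigma(z)=\int\frac{\nu(d\lambda)}{\lambda-z},\qquad \Sigma_\infty(z)=\int\frac{\nu_\infty(d\lambda)}{\lambda-z},\qquad S=\Delta+i\Gamma .$$

Clearly $\operatorname{Im}\Sigma(z)\ge0$ and $|\Sigma(z)|\le1/y$. By translation and scaling, for non-real $w$ and $0\le s<1$,

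$$\int_{\mathbb R}|\lambda-w|^{s-2}\,d\lambda=c_s\,|\operatorname{Im}w|^{s-1},\qquad c_s<\infty,\quad c_0=\pi. \tag{1}$$

**Lemma 2.** *If $y>0$ and $|z|\le r$, then $|\Sigma(z)-S|\le C\,(|z|^\gamma+\delta/y)$.*

*Proof.* We first compare $\Sigma_\infty$ with $S$. The function $1/|\lambda|$ is integrable with respect to the signed measure $\nu_\infty(d\lambda)-\rho(0)\mathbf 1_I\,d\lambda$. Since $I$ is symmetric, the integral of $1/\lambda$ against this measure is the principal value $\Delta$. By dominated convergence, as $y\downarrow0$,

$$\Sigma_\infty(iy)=\int\frac{\nu_\infty(d\lambda)-\rho(0)\mathbf 1_I\,d\lambda}{\lambda-iy}+2i\rho(0)\arctan\frac{3r}{y}\ \longrightarrow\ S .$$

Let $|z|\le2r$. Since $\int_{\mathbb R}(\lambda-z)^{-2}d\lambda=0$, Hölder continuity and (1) give

$$|\Sigma_\infty'(z)|=\left|\int_{\mathbb R}\frac{\nu_\infty(d\lambda)-\rho(x)\,d\lambda}{(\lambda-z)^2}\right|\le C\int_I|\lambda-z|^{\gamma-2}\,d\lambda+C\le Cy^{\gamma-1}.$$

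Here the additive constant accounts for $\lambda\notin I$, where $|\lambda-x|\ge r$. Integrate $\Sigma_\infty'$ vertically from $0$ to $i|z|$, and then along the circular arc from $i|z|$ to $z$. For $|z|\le2r$ this yields

$$|\Sigma_\infty(z)-S|\le C\int_0^{|z|}s^{\gamma-1}\,ds+C|z|^\gamma\int_0^\pi(\sin\theta)^{\gamma-1}\,d\theta\le C|z|^\gamma. \tag{2}$$

We now compare $\Sigma$ with $\Sigma_\infty$ for $|z|\le r$. The definition of $\delta$ gives

$$|F(\lambda)-F_\infty(\lambda)|\le\delta+\nu_\infty([\lambda-\delta,\lambda+\delta]).$$

By integration by parts and Fubini's theorem,

$$|\Sigma(z)-\Sigma_\infty(z)|\le\int_{\mathbb R}\frac{|F(\lambda)-F_\infty(\lambda)|}{|\lambda-z|^2}\,d\lambda\le\frac{\pi\delta}{y}+\frac1y\int_{-\delta}^{\delta}\operatorname{Im}\Sigma_\infty(z+s)\,ds .$$

The last integral is at most $C\delta$. Indeed, if $\delta\le r$, its integrand is bounded by (2). If $\delta>r$, it is at most the integral over all of $\mathbb R$, which equals $\pi\le\pi\delta/r$. Together with (2), this proves the lemma. ∎

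## 3. Proof of Theorem 1

The error vanishes if $\mu=0$ or $t=0$, so let $\kappa=\mu^2>0$ and $t>0$. For $x\in\mathbb R$ put

$$y=\frac1t,\qquad z=x+iy,\qquad u=z+\kappa\Sigma(z),\qquad v=z+\kappa S .$$

Since $\Gamma>0$, we have

$$\operatorname{Im}u\ge y,\qquad |v|\ge\operatorname{Im}v=y+\kappa\Gamma,\qquad |z|\le|v|+\kappa|S|\le C|v|. \tag{3}$$

**Step 1: two probability densities.** The operator $H-z$ maps $(1,-\mu(K-z)^{-1}g)$ to $-u\chi$. Hence $\langle\chi,(H-z)^{-1}\chi\rangle=-1/u$. Taking imaginary parts shows that

$$f(x)=\frac{\operatorname{Im}u}{\pi|u|^2}$$

is the spectral measure of $\chi$ for $H$, convolved with the Cauchy density $y/(\pi(x^2+y^2))$. The function

$$p(x)=\frac{\operatorname{Im}v}{\pi|v|^2}$$

is the Cauchy density with centre $-\kappa\Delta$ and width $y+\kappa\Gamma$. Therefore

$$\int e^{-itx}f(x)\,dx=e^{-yt}\langle\chi,e^{-itH}\chi\rangle,\qquad \int e^{-itx}p(x)\,dx=e^{-yt}e^{i\kappa\Delta t-\kappa\Gamma t}.$$

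Since $yt=1$ and $\int f=\int p=1$, it follows that

$$|R(t)|\le e\int|p-f|\,dx=2e\int(p-f)_+\,dx. \tag{4}$$

**Step 2: a one-sided bound.** With $q=|u-v|/|v|$, the triangle inequality gives $|v|^2/|u|^2\ge(1+q)^{-2}\ge1-2q$. So for any $m$ with $0\le m\le\operatorname{Im}u$,

$$\pi|v|^2(p-f)\le\operatorname{Im}v-m\frac{|v|^2}{|u|^2}\le\operatorname{Im}v-m+\frac{2m}{|v|}\,|u-v|. \tag{5}$$

If $|z|\le r$, take $m=\min(\operatorname{Im}u,\operatorname{Im}v)$. Then $\operatorname{Im}v-m\le|u-v|$ and $m\le|v|$. By Lemma 2 and (3), the right side of (5) is at most

$$3|u-v|=3\kappa|\Sigma(z)-S|\le C\kappa\,(|v|^\gamma+\delta t).$$

If $|z|>r$, take $m=y$. We have $y|\Sigma(z)|\le1$, and (3) gives $|v|\ge y$ and $|v|\ge r/C$. So the right side of (5) is at most

$$\kappa\Gamma+2\kappa\,\frac{1+y|S|}{|v|}\le C\kappa\le C\kappa|v|^\gamma .$$

**Step 3: integration.** We have shown that $p-f\le C\kappa\,(|v|^{\gamma-2}+\delta t\,|v|^{-2})$ for every $x\in\mathbb R$. Now $v$ is $x$ plus a constant whose imaginary part is at least $\kappa\Gamma$. Hence (4) and (1) give

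$$|R(t)|\le C\kappa\Bigl((\kappa\Gamma)^{\gamma-1}+\frac{\delta t}{\kappa\Gamma}\Bigr)\le C\,(\kappa^\gamma+\delta t).$$

This proves Theorem 1, and with it Theorem A. ∎

## 4. Sharpness

This section is not needed for the proof. Keep $E_0=0$ and $\kappa=\mu^2$, and suppose that $|R(t)|\le A+Bt$ for all $t\ge0$. The resolvent formula of Step 1, at $z=i\kappa$, gives

$$\left|\frac1{i+\Sigma(i\kappa)}-\frac1{i+S}\right|=\left|\kappa\int_0^\infty e^{-\kappa t}R(t)\,dt\right|\le A+\frac B\kappa. \tag{6}$$

**The range of $\gamma$ cannot be enlarged.** Take $\nu=\nu_\infty=c\,(1-|\lambda|^\alpha)_+\,d\lambda$, with $c$ the normalising constant. For $\kappa<1$,

$$\Gamma-\operatorname{Im}\Sigma(i\kappa)=c\int_{\mathbb R}\frac{\kappa\min(1,|\lambda|^\alpha)}{\lambda^2+\kappa^2}\,d\lambda\ge c\,\kappa\int_\kappa^1\lambda^{\alpha-2}\,d\lambda .$$

Apply (6) with $B=0$, noting that $\Sigma(i\kappa)$ stays bounded as $\kappa\to0$. For small $\mu$, it follows that $\sup_t|R(t)|$ is at least a positive multiple of $\mu^{2\alpha}$ if $\alpha<1$, and of $\mu^2\log(1/\mu)$ if $\alpha=1$.

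**The coefficient $\delta$ of $t$ cannot be replaced by $o(\delta)$.** Take any $\nu_\infty$ satisfying (A). For $\kappa<1$, let $\nu$ be $(1-\kappa)\nu_\infty$ plus an atom of mass $\kappa$ at $0$. Then $\delta\le\kappa$, and $\Sigma(i\kappa)\to S+i$ as $\kappa\to0$. So the left side of (6) has a positive limit. With $A=C\kappa^\gamma$ and $B=o(\delta)$, the right side would tend to zero.
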